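\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA*}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mustata}{Musta{\c{t}}{\u{a}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\ba}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\title[Weak ordinarity and periodic logarithmic forms]
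{Weak ordinarity, test ideals and periodic logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhatt, Schwede and Takagi proved that the weak ordinarity conjecture is
equivalent to the conjecture that, on a normal variety, multiplier ideals
reduce to test ideals for all exponents at once at a dense set of primes.
We give a short proof of both implications. It rests on the observation that,
on weakly ordinary reductions, a logarithmic form is fixed by a power of the
Cartier operator. It uses neither the comparison theorem for a fixed exponent
nor the transformation rules for test ideals under finite maps.
\end{abstract}

\maketitle

\section{Introduction}

Building on work of \mustata{} and Srinivas \cite{MS,Mus}, Bhatt, Schwede and
Takagi \cite{BST} showed that two conjectures on reduction modulo $p$ are
equivalent. One concerns smooth projective varieties and the other concerns
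singularities. This note gives a simpler proof of their theorem.

To state the conjectures, let $k$ be a field of characteristic zero. Objects of
finite type over $k$ have models over finitely generated $\Z$-subalgebras
$A\subseteq k$, and a subscript $s$ indicates the fiber of a model over a
closed point $s\in\Spec A$. Call a smooth projective variety $V$ over a finite
field \emph{weakly ordinary} if Frobenius is bijective on
$H^{\dim V}(V,\cO_V)$.

\begin{conjecture}[{\cite[Conjecture 1.1]{MS}}]\label{conj.WO}
For every smooth projective variety $V$ over $k$ and every model of $V$ over
$A$, the closed points $s$ with $V_s$ weakly ordinary are dense in $\Spec A$.
\end{conjecture}

A \emph{triple} $(X,\Delta,\ba)$ consists of a normal variety $X$, a
$\Q$-divisor $\Delta$ with $K_X+\Delta$ $\Q$-Cartier, and a nonzero ideal
sheaf $\ba$.

\begin{conjecture}[{\cite[Conjecture 1.3]{BST}}]\label{conj.Test}
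For every finite collection of triples over $k$, with models over $A$, there is
a dense set of closed points $s\in\Spec A$ at which each triple
$(X,\Delta,\ba)$ of the collection satisfies
\begin{equation}\label{eq.Main}
\tau(X_s,\Delta_s,\ba_s^\lambda)=\mJ(X,\Delta,\ba^\lambda)_s
\quad\text{for all }\lambda\in\R_{\ge0}.
\end{equation}
\end{conjecture}

\begin{theoremA*}[Theorems \ref{thm.Forward} and \ref{thm.Converse}]
Conjectures \ref{conj.WO} and \ref{conj.Test} are equivalent. Both are
equivalent to the case of Conjecture \ref{conj.Test} in which $X$ is an affine
space, $\Delta=0$, and $\ba$ is generated by one homogeneous polynomial.
\end{theoremA*}

The first assertion is \cite[Theorem A]{BST}, and the refinement in the second
is due to \mustata{} \cite{Mus}. For smooth $X$, Conjecture \ref{conj.Test} was
derived from Conjecture \ref{conj.WO} in \cite{MS} by semistable reduction.
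The proof for singular $X$ in \cite{BST} is the only one we know of; the later
work of St\"abler \cite{Sta} on non-lc ideals takes the theorem as an input.
That proof reduces to principal ideals and passes to two finite covers, using
the transformation rules of \cite{ST14}. It then combines a relative
surjectivity theorem \cite[Theorem 5.10]{MS}, the stabilization theorem for
Cartier modules \cite{HS,Gab}, and the equality of test and multiplier ideals
for a fixed exponent \cite{HY,Tak04}. The last of these depends on
Deligne--Illusie theory, through \cite{Har}. The opposite implication is quoted
from \cite{Mus}.

We use none of these results. Over a finite field, the top forms with
logarithmic poles along a given divisor make up a \emph{finite set}. Weak
ordinarity forces the Cartier operator $C$ to permute this set, so each such
form is periodic. Now let $g$ lie in $\mJ(X,\Delta,\ba^\lambda)$ for all
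$\lambda<t$. We attach to $g$ a single logarithmic form, whose periodicity reads
\[
g=\phi(xg),\qquad x\in\ba_s^{t(p^e-1)},
\]
where $\phi$ is one of the maps that define the test ideal. A second identity
of the same kind has a power of a test element in place of $x$. Substituting
one identity into the other shows that $g$ lies in the test ideal for every
$\lambda<t$.

Several ideas come from earlier work. Applying weak ordinarity to logarithmic
forms, after compactifying and adding a general divisor, is the idea of
\cite{MS}. Finite covers were used in this context in \cite{Tak13,BST}. Working
at the right endpoint of an interval on which the multiplier ideal is constant
is as in \cite[Lemma 5.2]{BST}, and Shibuta \cite{Shi} does so one generator at
a time for polynomials with affinely independent support. Our converse is a
variant of \mustata's argument. What we add is the periodicity identity for a
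single element and its double use, together with the residue proof of Lemma
\ref{lem.Periodic}. The results of \cite{BST} on Du Bois singularities are
separate from Theorem A and are not discussed here.

\section{Preliminaries}

Throughout, $q=p^e$ and $q'=p^{e'}$. A \emph{form} on a variety is a rational
differential form of top degree. For a form $\eta$ and a prime divisor $P$ on a
normal variety, put
\[
\ell_P(\eta)=\ord_P(\eta)+1.
\]
Thus $\ell_P(\eta)\ge0$ means that $\eta$ has at most a simple pole along $P$.
We abbreviate ``simple normal crossings'' to snc.

We begin with the Cartier operator; see \cite[Section 1.3]{BK}. Let $K$ be the
function field of a variety over a finite field of characteristic $p$. Choose a
separating transcendence basis $x_1,\dots,x_n$ and put
$\dlog x=\bigwedge_i dx_i/x_i$. The monomials $x^a$ with $0\le a_i<p$ are a
basis of $K$ over $K^p$, and the Cartier operator is
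\begin{equation}\label{eq.Cartier}
C\Big(\sum_a u_a^p\,x^a\dlog x\Big)=u_0\dlog x .
\end{equation}
It does not depend on the $x_i$, and it is the trace map in duality for
Frobenius. In particular, by Serre duality, a smooth projective $V$ is weakly
ordinary if and only if $C$ is injective on $H^0(V,\omega_V)$.

\begin{lemma}\label{lem.Cartier}
Let $\eta$ be a form and $P$ a prime divisor on a normal model of $K$.
\begin{itemize}
\item[(i)] $C^e(u^q\eta)=uC^e(\eta)$ for $u\in K$, and $C$ commutes with
pullback to finite separable extensions of $K$.
\item[(ii)] $\ell_P(C^e\eta)\ge\ell_P(\eta)/q$.
\item[(iii)] If $\ell_P(\eta)\ge0$, then $\Res_P(C\eta)=C(\Res_P\eta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate from \eqref{eq.Cartier}. For the rest, let $x_1$ be a
uniformizer at $P$ and let $x_2,\dots,x_n$ restrict to a separating
transcendence basis on $P$. If $\eta=\sum u_a^px^a\dlog x$, then
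\[
\ell_P(\eta)=\min_a\,(p\ord_Pu_a+a_1)\le p\ord_Pu_0=p\,\ell_P(C\eta),
\]
which gives (ii). If $\ell_P(\eta)\ge0$, then every $u_a$ is regular at $P$,
and (iii) follows by restricting the coefficients in \eqref{eq.Cartier} to $P$.
\end{proof}

Next we write the definitions of the two ideals in terms of forms. Let
$(X,\Delta,\ba)$ be a triple with $X=\Spec R$ and $\Delta\ge0$. Fix a nonzero
form $\omega$ and take $K_X=\Div_X(\omega)$.

\begin{definition}[Multiplier ideals, \cite{Laz}]
In characteristic zero, let $\pi:Y\to X$ be any log resolution of the triple,
with $\ba\cO_Y=\cO_Y(-G)$. The ideal $\mJ(X,\Delta,\ba^\lambda)$ is
$H^0(Y,\cO_Y(\lceil K_Y-\pi^*(K_X+\Delta)-\lambda G\rceil))$. In other words,
it consists of the rational functions $g$ such that
\begin{equation}\label{eq.Mult}
\ell_P(g\omega)>\ord_P\big(\pi^*(K_X+\Delta)+\lambda G\big)
\quad\text{for all prime divisors }P\subset Y.
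\end{equation}
\end{definition}

\begin{definition}[Test ideals, \cite{ST12}]
Over a finite field, call an ideal $I\subseteq R$ \emph{$\lambda$-stable} if
\begin{equation}\label{eq.Stable}
C^e\big(v\,\ba^{\lceil\lambda(q-1)\rceil}I\,\omega\big)\subseteq I\omega
\end{equation}
for all $e\ge0$ and all rational functions $v$ with
$\Div_X(v)\ge(q-1)(K_X+\Delta)$. The ideal $\tau(X,\Delta,\ba^\lambda)$ is the
smallest nonzero $\lambda$-stable ideal.
\end{definition}

This is the definition used in \cite{BST}: by duality, the maps
$g\mapsto C^e(vg\omega)/\omega$ are exactly the nonzero $R$-linear maps
$F^e_*R(\lceil(q-1)\Delta\rceil)\to R$. Test ideals commute with localization,
and the test ideal of a regular ring is trivial. Hence, if $c\in\ba$ vanishes
on the singular locus of $X$ and on the support of $\Delta$, then
\begin{equation}\label{eq.TestElement}
\text{some power of $c$ lies in }\tau(X,\Delta,\ba^\lambda).
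\end{equation}
Both ideals extend to arbitrary triples by gluing and by the rule that adding a
Cartier divisor $D$ to $\Delta$ multiplies them by $\cO_X(-D)$.

For reduction modulo $p$ we follow \cite[Sections 2.2 and 3.2]{MS}. Density of
the sets in the two conjectures is unaffected by enlarging $A$, and we do so
freely. Thus any finite collection of varieties, maps, divisors, functions and
forms can be spread out, preserving smoothness, normality, the snc condition,
generic \'etaleness, and finitely many direct images of coherent sheaves under
proper maps. We omit the subscript $s$ on functions and forms.

For $X$ affine, fix an integer $r\ge\dim X$ such that $\ba$ has $r$ generators.
Only finitely many ideals $\mJ(X,\Delta,\ba^\lambda)$ occur for $\lambda<r$, so
we may assume that their reductions are given by \eqref{eq.Mult} on $Y_s$.
Skoda's theorem \cite[Section 9.6]{Laz} says that
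$\mJ(X,\Delta,\ba^\lambda)=\ba\,\mJ(X,\Delta,\ba^{\lambda-1})$ for
$\lambda\ge r$. As in \cite{MS}, this gives meaning to the right side of
\eqref{eq.Main} for all $\lambda$ at once:
\begin{equation}\label{eq.Skoda}
\mJ(X,\Delta,\ba^\lambda)_s=\ba_s\,\mJ(X,\Delta,\ba^{\lambda-1})_s
\quad\text{for }\lambda\ge r.
\end{equation}

\begin{definition}
Let $k$ be algebraically closed. A statement about closed points
$s\in\Spec A$ holds \emph{at weakly ordinary points} if, after enlarging $A$,
there are finitely many smooth projective varieties $V^{(i)}$ over $k$, with
models over $A$, such that the statement is true whenever all the $V^{(i)}_s$
are weakly ordinary.
\end{definition}

\begin{remark}[{cf.\ \cite[Remark 5.2]{MS}}]\label{rem.Product}
If finitely many statements hold at weakly ordinary points, then so does their
conjunction. Under Conjecture \ref{conj.WO}, such a statement holds on a dense
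set. Indeed, discard the $V^{(i)}$ for which the top cohomology of $\cO$
vanishes, and apply the conjecture to the product of the others. By the
K\"unneth formula, if a reduction of the product is weakly ordinary, then so is
each factor.
\end{remark}

Multiplier ideals commute with extension of $k$, while test ideals and weak
ordinarity are insensitive to extension of a finite ground field. Passing to
$\overline{k}$ may split a normal variety into finitely many components, which
Remark \ref{rem.Product} lets us treat together. \emph{From now on $k$ is
algebraically closed.} In particular, reductions of varieties may be assumed
integral.

\section{Periodicity of logarithmic forms}

The \emph{strata} of a reduced snc divisor $E$ on a smooth variety $Z$ are $Z$
itself and the irreducible components of the intersections of components of
$E$. The bijectivity of $C$ in the next lemma is dual to the top-degree case of
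\cite[Corollary 5.7]{MS}. With residues, no higher cohomology is needed.

\begin{lemma}\label{lem.Periodic}
Let $E$ be a reduced snc divisor on a smooth projective variety $Z$ over a
finite field, and suppose that all its strata are weakly ordinary. Then $C^e$
is the identity on $H^0(Z,\omega_Z(E))$ for all sufficiently divisible $e$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.Cartier}(ii), $C$ is an endomorphism of the finite group
$H^0(Z,\omega_Z(E))$, so it suffices to show that it is injective. We use
induction on $\dim Z$. Suppose that $C\eta=0$. For each component $P$ of $E$,
the residue $\Res_P\eta\in H^0(P,\omega_P((E-P)|_P))$ is killed by $C$, by
Lemma \ref{lem.Cartier}(iii), and so vanishes by induction. Thus
$\eta\in H^0(Z,\omega_Z)$, and $\eta=0$ because $Z$ is weakly ordinary.
\end{proof}

\begin{proposition}\label{prop.Root}
Let $E$ be a reduced snc divisor on a smooth projective variety $Y$ over $k$.
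Let $\eta$ be a nonzero form, $u$ a nonzero rational function and $m\ge1$ an
integer such that $\eta^{\otimes m}/u\in H^0(Y,\omega_Y(E)^{\otimes m})$.
Then, at weakly ordinary points,
\[
\eta=C^e\big(u^{(q-1)/m}\eta\big)
\quad\text{for all sufficiently divisible }e.
\]
\end{proposition}

\begin{proof}
Let $z$ be an $m$-th root of $u$ in an algebraic closure of $k(Y)$. Choose a
smooth projective model $Z$ of the field $k(Y)(z)$ such that $\rho:Z\to Y$ is a
morphism and $E'=\rho^{-1}(E)_{\mathrm{red}}$ is snc. Logarithmic forms pull
back to logarithmic forms, so $(\eta/z)^{\otimes m}$ is a section of
$\omega_Z(E')^{\otimes m}$. Hence $\eta/z\in H^0(Z,\omega_Z(E'))$.

Spread out these data so that $m$ is invertible in $A$ and each $\rho_s$ is
generically \'etale. Suppose that the strata of $E'$ have weakly ordinary
reductions at $s$. For sufficiently divisible $e$ we have $m\mid q-1$, and
Lemmas \ref{lem.Periodic} and \ref{lem.Cartier}(i) give
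\[
\eta=z\,C^e(\eta/z)=C^e(z^{q-1}\eta)=C^e\big(u^{(q-1)/m}\eta\big).\qedhere
\]
\end{proof}

\section{From weak ordinarity to test ideals}

In the two lemmas of this section, $(X,\Delta,\ba)$ is a triple over $k$ such
that $X=\Spec R$, $\Delta\ge0$, and some positive multiple of $K_X+\Delta$ is a
principal divisor. As before, $K_X=\Div_X(\omega)$. The first lemma is the main
step.

\begin{lemma}\label{lem.Key}
Let $\bb\subseteq R$ be a nonzero ideal and $t>0$ a rational number. Suppose
that $g\ne0$ lies in $\mJ(X,\Delta,\bb^\lambda)$ for all $0\le\lambda<t$. Then
the following holds at weakly ordinary points. For all sufficiently divisible
$e$, there are $x\in\bb_s^{t(q-1)}$ and a rational function $v$ with
$\Div(v)=(q-1)(K_{X_s}+\Delta_s)$ such that
\[
g\omega=C^e(vx\,g\omega).
\]
\end{lemma}

\begin{proof}
Choose $m\ge1$ such that $mt\in\Z$ and $m(K_X+\Delta)=\Div_X(w)$ for some $w$.
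Embed $X$ in an affine space, let $\overline X$ be its projective closure, and
extend $\bb$ to an ideal sheaf $\overline\bb$ on $\overline X$. Choose a
projective resolution $Y\to\overline X$ with
$\overline\bb\cO_Y=\cO_Y(-G)$ that restricts to a log resolution of
$(X,\Delta,\bb)$. Let $H$ be the pullback of the hyperplane at infinity. We may
arrange that $G$, $H$, $\Div_Y(w)$ and $\Div_Y(g\omega)$ are supported on one
reduced snc divisor $E$. For $d\gg0$ we have
\begin{equation}\label{eq.LC}
\Div_Y(w)+mtG-dH\le m\big(\Div_Y(g\omega)+E\big).
\end{equation}
Along the components of $H$ this holds because $d$ is large. Along the other
components of $E$ it follows from \eqref{eq.Mult} by letting $\lambda\to t$.

For $d\gg0$ the sheaf $\overline\bb^{\,mt}\otimes\cO_{\overline X}(d)$ is
globally generated, so its sections generate $\cO_Y(dH-mtG)$. By Bertini's
theorem, a general section restricts on $X$ to an element $b\in\bb^{mt}$ with
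\[
\Div_Y(b)=mtG-dH+B,
\]
where $B\ge0$ and $E+B$ is a reduced snc divisor. By \eqref{eq.LC},
$(g\omega)^{\otimes m}/(wb)$ is a global section of
$\omega_Y(E+B)^{\otimes m}$. Now apply Proposition \ref{prop.Root} with
$\eta=g\omega$ and $u=wb$, and put $v=w^{(q-1)/m}$ and $x=b^{(q-1)/m}$.
\end{proof}

Write $\mJ(\lambda)=\mJ(X,\Delta,\ba^\lambda)$ and
$\tau_s(\lambda)=\tau(X_s,\Delta_s,\ba_s^\lambda)$. The next lemma and its
proof are standard; compare \cite[Proposition 4.2]{MS} and
\cite[Section 4]{HT}.

\begin{lemma}\label{lem.Easy}
After enlarging $A$, the following hold for all closed points $s$.
\begin{itemize}
\item[(i)] $\tau_s(\lambda)\subseteq\mJ(\lambda)_s$ for all $\lambda\ge0$.
\item[(ii)] $\ba_s\tau_s(\lambda-1)\subseteq\tau_s(\lambda)$ for all
$\lambda\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be as in \eqref{eq.Stable} and put $N=\lceil\lambda(q-1)\rceil$, so
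that $N+1-q=\lceil(\lambda-1)(q-1)\rceil$.

For (i), we show that $\mJ(\lambda)_s$ is $\lambda$-stable. First let
$\lambda<r$, and let $D$ be the reduction of $\pi^*(K_X+\Delta)+\lambda G$. For
$g\in\mJ(\lambda)_s$, $x\in\ba_s^N$ and a prime divisor $P\subset Y_s$, we have
$\ord_P(vx)\ge(q-1)\ord_PD$, so $\ell_P(vxg\omega)>q\ord_PD$. Lemma
\ref{lem.Cartier}(ii) gives $\ell_P(C^e(vxg\omega))>\ord_PD$, as required. If
$\lambda\ge r$, then $\ba_s^{N+1}=\ba_s^{[q]}\ba_s^{N+1-q}$ by the pigeonhole
principle. Hence $\ba_sI$ is $\lambda$-stable whenever $I$ is
$(\lambda-1)$-stable, and we conclude by \eqref{eq.Skoda} and induction.

For (ii), let $I=(\tau_s(\lambda):\ba_s)$. For $y\in\ba_s$ we have
\[
y\,C^e(v\,\ba_s^{N+1-q}I\omega)=C^e(v\,y^{q-1}\ba_s^{N+1-q}\,yI\omega)
\subseteq C^e(v\,\ba_s^N\tau_s(\lambda)\omega)\subseteq\tau_s(\lambda)\omega.
\]
So the nonzero ideal $I$ is $(\lambda-1)$-stable, and it therefore contains
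$\tau_s(\lambda-1)$.
\end{proof}

We can now prove one direction of Theorem A.

\begin{theorem}\label{thm.Forward}
For every triple $(X,\Delta,\ba)$ over $k$, the statement \eqref{eq.Main} holds
at weakly ordinary points. Consequently, Conjecture \ref{conj.WO} implies
Conjecture \ref{conj.Test}.
\end{theorem}

\begin{proof}
By Remark \ref{rem.Product}, the second assertion follows from the first, and
the first may be checked on a finite affine cover. After adding a principal
divisor to $\Delta$, we are therefore in the setting of the two lemmas. By Lemma
\ref{lem.Easy} and \eqref{eq.Skoda}, it remains to show that
$\mJ(\lambda)_s\subseteq\tau_s(\lambda)$ for all $\lambda<r$.

Divide $[0,r)$ into finitely many intervals $[t_0,t)$ with rational endpoints
on which $\mJ(\lambda)$ is constant, and choose finitely many nonzero
generators of each $\mJ(t_0)$. By Remark \ref{rem.Product} again, it suffices
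to fix one interval and one generator $g$, and to prove that at weakly ordinary
points
\begin{equation}\label{eq.Goal}
g\in\tau_s(\lambda)\quad\text{for all }0\le\lambda<t.
\end{equation}

Choose a nonzero $c\in\ba$ that vanishes on the singular locus of $X$ and on
the support of $\Delta$. We may assume that the same is true on every $X_s$.
Since $g\in\mJ(0)$ and the inequalities \eqref{eq.Mult} are strict,
$g\in\mJ(X,\Delta,c^\epsilon)$ for some rational $\epsilon>0$. Apply Lemma
\ref{lem.Key} to $g$ twice: with the ideal $\ba$ and exponent $t$, and with the
ideal $(c)$ and exponent $\epsilon$. Let $s$ be a point at which both
conclusions hold, and let $0\le\lambda<t$.

By \eqref{eq.TestElement}, we can choose a sufficiently divisible $e'$ with
$c^{\epsilon(q'-1)}\in\tau_s(\lambda)$. Since $\lambda<t$, we can choose a
sufficiently divisible $e$ with $t(q-1)\ge\lambda q$. The two conclusions give
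\[
g\omega=C^e(vx\,g\omega)\quad\text{and}\quad
g\omega=C^{e'}(v'x'\,g\omega),
\]
with $x\in\ba_s^{t(q-1)}$ and $x'\in\tau_s(\lambda)$. Substituting the second
identity into the first yields
\[
g\omega=C^{e+e'}\big(v^{q'}v'\cdot x^{q'}\cdot x'g\,\omega\big).
\]
Here $\Div(v^{q'}v')=(qq'-1)(K_{X_s}+\Delta_s)$ and $x'g\in\tau_s(\lambda)$.
Also $x^{q'}\in\ba_s^{\lceil\lambda(qq'-1)\rceil}$, because the integer
$t(q-1)q'$ is at least $\lambda qq'$. As $\tau_s(\lambda)$ is $\lambda$-stable,
it contains $g$. This proves \eqref{eq.Goal}.
\end{proof}

\section{From test ideals to weak ordinarity}

As in \cite{Mus}, we apply Conjecture \ref{conj.Test} to a homogeneous
polynomial at exponents just below $1$ and look at one graded piece. The
polynomial in \cite{Mus} is a product of general quadrics containing a Veronese
embedding of $V$. We take the equation of a hypersurface birational to $V$, so
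that no multiplier ideal has to be computed.

\begin{theorem}\label{thm.Converse}
Suppose that Conjecture \ref{conj.Test} holds for each triple
$(\bA^N,0,(h))$ with $h$ homogeneous. Then Conjecture \ref{conj.WO} holds.
\end{theorem}

\begin{proof}
Let $V$ be a smooth projective variety of dimension $n$; we may assume
$n\ge1$. It is birational to a hypersurface $\{h=0\}\subset\bP^{n+1}$, where
$h\in R=k[x_0,\dots,x_{n+1}]$. Let $\mu:T\to\bP^{n+1}$ be a log resolution of
this hypersurface. The space $H^0(V_s,\omega_{V_s})$ with its Cartier operator
is a birational invariant, so we may assume that $V\subset T$ is the strict
transform. Since $T$ is rational, $H^n(T,\cO_T)=H^{n+1}(T,\cO_T)=0$. By Serre
duality and adjunction, the residue map
\[
H^0(T,\omega_T(V))\longrightarrow H^0(V,\omega_V)
\]
is an isomorphism, and we may assume the same for all reductions. By Lemma
\ref{lem.Cartier}(iii), it suffices to show that $C$ is injective on
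$H^0(T_s,\omega_{T_s}(V_s))$ for a dense set of $s$.

For $\theta\in H^0(T,\omega_T(V))$, consider the form
$\widetilde\theta=\theta\wedge dx_0/x_0$ on $\bA^{n+2}$. The total space $Y$ of
$\mu^*\cO(-1)$ is a log resolution of $(\bA^{n+2},h)$. If $y$ is a local fiber
coordinate on $Y$, then $\widetilde\theta=\theta\wedge dy/y$. So
$\widetilde\theta$ has at most simple poles on $Y$, and only along the zero
section and the preimage of $V$. Since $h$ vanishes along both,
$\ell_P(h\widetilde\theta)>\lambda\ord_P(h)$ for all prime divisors
$P\subset Y$ and all $\lambda<1$. With $dx=dx_0\wedge\dots\wedge dx_{n+1}$,
this says that
\begin{equation}\label{eq.InJ}
h\widetilde\theta\in\mJ(\bA^{n+2},h^\lambda)\,dx
\quad\text{for all }0\le\lambda<1.
\end{equation}
Spreading out a basis, we may assume the reduction of \eqref{eq.InJ} for all
$s$ and all $\theta\in H^0(T_s,\omega_{T_s}(V_s))$. Fix an $s$ at which
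\eqref{eq.Main} holds for $h$. By hypothesis such points are dense.

For $e\ge1$, define a nonzero ideal $I\subseteq R_s$ by
$I\,dx=C^e(h^{q-1}R_s\,dx)$. This ideal is $(1-1/q)$-stable. Indeed, if
$j\ge(1-1/q)(q'-1)$, then $qj+q-1\ge(q-1)q'$, so
\[
C^{e'}(h^jI\,dx)=C^{e+e'}(h^{qj+q-1}R_s\,dx)
\subseteq C^e\big(h^{q-1}C^{e'}(R_s\,dx)\big)\subseteq I\,dx.
\]
Hence $I$ contains the test ideal of $h^{1-1/q}$. Put $M=h^{-1}R_s\,dx$, so
that $I\,dx=h\,C^e(M)$. From \eqref{eq.Main} and \eqref{eq.InJ} we get
$\widetilde\theta\in C^e(M)$ for all $e\ge1$ and all
$\theta\in H^0(T_s,\omega_{T_s}(V_s))$.

Grade $M$ by $\deg x_i=\deg dx_i=1$. By \eqref{eq.Cartier}, $C$ maps $M_i$ to
$M_{i/p}$ if $p\mid i$, and to zero otherwise. As $\widetilde\theta$ has degree
zero, it lies in $W=\bigcap_eC^e(M_0)$. Since $M_0$ is finite, $C$ is
surjective on $W$, hence injective on $W$. Finally, \eqref{eq.Cartier} in the
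variables $x_0,x_1/x_0,\dots,x_{n+1}/x_0$ gives
$C\widetilde\theta=(C\theta)\wedge dx_0/x_0$. So $C\theta=0$ forces
$\widetilde\theta=0$, and therefore $\theta=0$.
\end{proof}

\end{document}
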